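\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\TV}{\mathrm{TV}}

\title{Two oscillators and an infinitely hot bath: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer classified the long-time behaviour of two coupled oscillators, both driven by noise and only one of them damped. We give a short proof of the thresholds for the existence of a steady state, the two-sided bounds on its tails, the upper bounds on the speed of convergence, and the matching lower bounds in every subexponential regime. Away from the quartic potential, all upper bounds come from explicit Lyapunov functions. The remaining averaging is done once, in a single lemma.

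We also obtain the lower bound on the tails in a range where it had been stated without proof. One clause of the original statement, an exponential lower bound on the speed inside the exponential regime, is proved neither there nor here.
\end{abstract}

\section{Introduction}

This article concerns the diffusion $x=(q_0,q_1,p_0,p_1)\in\R^4$ given by $dq_i=p_i\,dt$ and
\begin{equation}\label{e:model}
\begin{aligned}
dp_0&=-V_1'(q_0)\,dt+\alpha(q_1-q_0)\,dt-\gamma p_0\,dt+\sqrt{2\gamma T}\,dw_0\;,\\
dp_1&=-V_1'(q_1)\,dt+\alpha(q_0-q_1)\,dt+\sqrt{2\gamma T_\infty}\,dw_1\;,
\end{aligned}
\end{equation}
where $\alpha,\gamma,T,T_\infty>0$ and the $w_i$ are independent Wiener processes. The pinning potential $V_1$ is even and $C^2$. For some $k\in\R$ it satisfies
\[
V_1(q)=\frac{|q|^{2k}}{2k}+R_1(q)\;,\qquad |R_1^{(j)}(q)|\le C|q|^{2k-1-j}\qquad(|q|\ge1,\ j\le2)\;,
\]
with a constant in place of the first term if $k=0$. We add a constant to $V_1$ so that the energy
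\[
H=\tfrac12(p_0^2+p_1^2)+V_1(q_0)+V_1(q_1)+\tfrac\alpha2(q_0-q_1)^2
\]
is at least $1$. Writing $\CP_t$ for the semigroup and $\CL$ for the generator, one has
\begin{equation}\label{e:LH}
\CL H=\gamma(T+T_\infty)-\gamma p_0^2\;.
\end{equation}

Chains with friction at both ends have a steady state when the coupling is at least as stiff as the pinning \cite{EPR,RT}. Stiffer pinning traps energy in breathers, which dissipate slowly \cite{HM}. Hairer \cite{H} introduced \eqref{e:model} as a model in which this slow dissipation competes with an undamped source of energy.

To state his result, let $\hat C\approx0.635$ be the mean square of the mean-zero primitive of a non-zero solution to $\sigma''=-\sigma^3$ (by scaling, the choice of solution is irrelevant). Set
\[
\zeta_\star=\frac34\,\frac{\alpha^2\hat C-T_\infty}{T_\infty}\;,\qquad\kappa=\frac2k-1\;.
\]

\begin{theorem}\label{t:main}
There is no invariant probability measure if $k>2$, if $k=2$ and $T_\infty>\alpha^2\hat C$, or if $k\le0$. There is exactly one, $\mu_\star$, in each of the following cases.
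\begin{center}
\begin{tabular}{cccc}
\toprule
Range & $I_\pm(H)$ & $\psi_\pm(t)$ & $K(H)$\\ \midrule
$k=2$, $T_\infty<\alpha^2\hat C$ & $H^{\zeta_\star\pm\varepsilon}$ & $t^{-\zeta_\star\pm\varepsilon}$ & $H^{\zeta_\star+\varepsilon+1}$\\
$4/3\le k<2$ & $\exp(\beta_\pm H^\kappa)$ & $\exp(-\gamma_\pm t^{\kappa/(1-\kappa)})$ & $\exp(\delta H^\kappa)$\\
$1<k\le4/3$ & $\exp(\beta_\pm H^\kappa)$ & $\exp(-\gamma_\pm t)$ & $\exp(\delta H^{1-\kappa})$\\
$k=1$ & $\exp(\beta_\pm H)$ & $\exp(-\gamma_\pm t)$ & $H^\varepsilon$\\
$1/2\le k<1$ & $\exp(\beta_\pm H)$ & $\exp(-\gamma_\pm t)$ & $\exp(\delta H^{1/k-1})$\\
$0<k\le1/2$ & $\exp(\beta_\pm H)$ & $\exp(-\gamma_\pm t^{k/(1-k)})$ & $\exp(\delta H)$\\
\bottomrule
\end{tabular}
\end{center}
For suitable $\beta_\pm,\gamma_\pm,\delta>0$ and every $\varepsilon>0$, the following hold.
\begin{enumerate}
\item[(i)] $I_-(H)$ is $\mu_\star$-integrable and $I_+(H)$ is not.
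\item[(ii)] $\|\CP_t(x,\cdot)-\mu_\star\|_\TV\le CK(H(x))\,\psi_+(t)$ for all $x$ and $t$.
\item[(iii)] If $k\notin(\frac12,\frac43)$, then $\|\CP_t(x,\cdot)-\mu_\star\|_\TV\ge\psi_-(t)$ for every $x$ and all $t\ge t_0(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:gap}
Theorem~1.1 of \cite{H} asserts (iii), along a sequence of times, also for $\frac12<k<\frac43$. \emph{We do not prove this clause.} Neither does \cite{H} (we refer to the arXiv version of October 2008), where the speed is bounded from below only for $0<k<\frac12$ and $\frac43<k\le2$. In the missing range, and for $k\ne1$, we obtain only the lower bound $\exp(-Ct^{a/(1-a)})$ with $a=\min\{k,\kappa\}$.

Every other assertion of that theorem is proved below. This includes some that \cite{H} does not establish: the non-integrability in (i) for $1<k\le\frac43$, and (iii) at $k=\frac12$ and $k=\frac43$.
\end{remark}

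The only earlier proof known to us is the original one. It builds several different corrected energies, using cutoffs in the ratio of the two oscillators' energies and four notions of negligible term. Three observations shorten it.

First, existence and all upper bounds for $1\le k<2$ need no averaging: they follow from one explicit identity (Proposition~\ref{p:explicit}). Our function is a nonlinear relative of a quadratic form used by Haraux and Jendoubi \cite{HJ} for linear oscillators. Explicit corrections weighted by powers of $H$ were used for deterministic rotators in \cite{DLS}.

Second, everything else that \cite{H} proves of the theorem for $k>1$ follows from one change of variables (Lemma~\ref{l:decouple}), cut off only at a fixed amplitude. The change of variables goes back to \cite{HM,H}. The ideas of subtracting the corrected energy of the damped oscillator from $H$ and of averaging $p_1^2$ by means of $p_1q_1$ are from \cite{H}.

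Third, a quantitative form of Wonham's criterion \cite{W} (Lemma~\ref{l:tail}) turns a single test function into non-existence or into a pointwise tail bound. General criteria of this kind, which also give lower bounds at all times, are due to Bre\v sar and Mijatovi\'c \cite{BM}.

Section~\ref{s:heur} recalls the heuristics and Section~\ref{s:tools} collects the general criteria. Sections~\ref{s:exist}--\ref{s:speed} treat $k\ge1$, and Section~\ref{s:weak} treats $k<1$. Sections~\ref{s:mid} and~\ref{s:low} are needed only for assertions left unproved in \cite{H}.

\subsection{Notations}

The constants $c,C>0$ may change at each occurrence. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. The symbol $o(\cdot)$ refers to $|x|\to\infty$, and `at infinity' means outside a compact set.

A \emph{test function} is a $C^1$ function with continuous second derivatives in $p$, so that It\^o's formula applies to it. With $\Gamma(f,g)=\gamma T\,\partial_{p_0}f\,\partial_{p_0}g+\gamma T_\infty\,\partial_{p_1}f\,\partial_{p_1}g$ and $\Gamma(f)=\Gamma(f,f)$, one has
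\[
\CL F(f)=F'(f)\CL f+F''(f)\Gamma(f)\;,\qquad\CL(fg)=f\CL g+g\CL f+2\Gamma(f,g)\;.
\]
Finally, we set $U(q)=V_1(q)+\frac\alpha2q^2$, so that
\[
\CL p_0=-U'(q_0)+\alpha q_1-\gamma p_0\;,\qquad\CL p_1=-U'(q_1)+\alpha q_0\;.
\]

\section{Heuristics}\label{s:heur}

The following picture, taken from \cite{H}, serves only as a guide. Let $k>1$ and suppose that the second oscillator has a large amplitude $A\asymp H^{1/2k}$. Its frequency is of order $A^{k-1}$, so it induces oscillations of size $A^{2-k}\asymp H^{\kappa/2}$ in $p_0$. The thermal part of $p_0^2$ cancels the term $\gamma T$ in \eqref{e:LH}, and $p_1^2$ averages to $\frac{2k}{k+1}H$. One therefore expects that, for some constant $C_k$,
\[
dH\approx(\gamma T_\infty-\gamma\alpha^2C_kH^\kappa)\,dt+\sqrt{2\gamma T_\infty\tfrac{2k}{k+1}H}\;dw\;.
\]
The values of the constants matter for Theorem~\ref{t:main} only when $k=2$.

For $k<1$ the particles move together, and the square $G$ of their common position has a drift of order $-G^k$ and a noise of order $\sqrt G$. The two regimes thus have the same form, with exponents $\kappa$ and $k$ respectively.

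\section{Test function techniques}\label{s:tools}

Solutions to \eqref{e:model} are global, by \eqref{e:LH} if $k>0$ and because the drift is Lipschitz otherwise, and $\CP_t$ is Feller. The noise acts on both momenta. By Girsanov's theorem, localised at exit times from balls, the law of the solution on $[0,t]$ is therefore equivalent to that of the Gaussian process obtained by deleting the drift of $p$.

Hence $\CP_t(x,\cdot)$ for $t>0$, and every invariant probability measure, are equivalent to Lebesgue measure. It follows that there is at most one invariant probability measure, that skeleton chains are irreducible, and that compact sets are petite \cite[Prop.~6.2.8]{MT}.

We call a test function $G\ge1$ a \emph{gauge} if it tends to infinity with $|x|$ and satisfies $\CL G\le C$ and $\Gamma(G)\le CG$. For $k>0$, the energy is a gauge.

\subsection{Upper bounds}

Given the properties above, the standard drift criteria of \cite{DMT,DFG} read as follows.

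\begin{theorem}\label{t:drift}
Let $W\ge2$ be a test function tending to infinity, with $\CL W\le-c\phi(W)$ at infinity. Here $\phi(w)$ is $w$, or $w^{\zeta/(1+\zeta)}$ with $\zeta>0$, or $w(\log w)^{2-1/a}$ with $0<a<\frac12$. Then $\mu_\star$ exists, $\phi(W)$ is $\mu_\star$-integrable, and
\[
\|\CP_t(x,\cdot)-\mu_\star\|_\TV\lesssim W(x)\psi(t)\;,
\]
where $\psi(t)$ is $e^{-c't}$, $(1+t)^{-\zeta}$, or $\exp(-c't^{a/(1-a)})$ respectively, for some $c'>0$.
\end{theorem}

\begin{corollary}\label{c:upper}
Let $G$ be a gauge with $\CL G\le C-cG^a$, where $0<a\le1$. Then $\mu_\star$ exists. For small $\delta,\varepsilon>0$, it integrates $\exp(\delta G^a)$ and
\[
\|\CP_t(x,\cdot)-\mu_\star\|_\TV\lesssim
\begin{cases}
\exp\bigl(\delta G^a(x)-ct^{a/(1-a)}\bigr)&\text{if }a\le\frac12\;,\\
\exp\bigl(\delta G^{1-a}(x)-ct\bigr)&\text{if }\frac12\le a<1\;,\\
G^\varepsilon(x)\,e^{-ct}&\text{if }a=1\;.
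\end{cases}
\]
\end{corollary}

\begin{proof}
For $0<s\le a$ and small $\delta$, the function $W=\exp(\delta G^s)$ satisfies
\begin{equation}\label{e:expG}
\CL W\le\delta sG^{s-1}W\,(C-cG^a+C\delta G^s)\le-c\delta G^{s+a-1}W
\end{equation}
at infinity. Apply Theorem~\ref{t:drift} to $2W$ with $s=a$, and also with $s=1-a$ if $\frac12\le a<1$. If $a=1$, use in addition that $\CL G^\varepsilon\le\varepsilon G^{\varepsilon-1}\CL G\le-c\varepsilon G^\varepsilon$ at infinity.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{l:tail}
Let $G$ be a gauge and let $W$ be continuous and unbounded from above. Assume that, on some set $\{W>w_0\}$ with $w_0\ge0$, $W$ is a test function and $\CL W>0$. Then every invariant probability measure $\mu$ satisfies, for large $r$,
\[
\mu(G>r)\ge\frac{cr}{M(r)}\;,\qquad M(r)=\max_{G\le2r}W\;.
\]
In particular, there is no such measure if $W\le CG$.
\end{lemma}

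\begin{proof}
Let $h$ be smooth and convex, with $0\le h'\le1$, and vanishing exactly on $(-\infty,w_0+1]$. Put $g=(G/r-1)_+^3$. Define $f=h(W-M(r)g)$ on $\{G\le2r\}$ and $f=0$ elsewhere. Since $f$ vanishes near $\{G=2r\}$, it is a compactly supported test function, and so $\int\CL f\,d\mu=0$.

On $\{G\le r\}$ we have $\CL f=\CL h(W)\ge0$, with strict inequality where $W>w_0+1$. As $\mu$ has full support, this region contributes at least some $c>0$, uniformly in large $r$. On $\{r<G\le2r\}$ we have $\CL g\le C/r$, whence $\CL f\ge-CM(r)/r$. This proves the bound. If $W\le CG$, it contradicts $\mu(G>r)\to0$.
\end{proof}

As in \cite{H}, we deduce slow convergence from the fact that heavy tails take long to fill.

\begin{lemma}\label{l:slow}
Let $G$ be a gauge and fix $x$. If $\mu_\star(G>r)\ge cr^{-\zeta}$ for large $r$, then for every $\varepsilon>0$ one has $\|\CP_t(x,\cdot)-\mu_\star\|_\TV\ge t^{-\zeta-\varepsilon}$ for large $t$. If $\mu_\star(G>r)\ge\exp(-Cr^a)$ for large $r$, with $0<a<1$, the same holds with the lower bound $\exp(-C't^{a/(1-a)})$.
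\end{lemma}

\begin{proof}
Choose $b$ with $\CL G\le b$ and $\Gamma(G)\le bG$. Then $F=\frac1{1+t}\exp\frac{G}{b(1+t)}$ satisfies $(\partial_t+\CL)F\le0$. Markov's inequality gives
\[
\|\CP_t(x,\cdot)-\mu_\star\|_\TV\ge\mu_\star(G>r)-(1+t)\exp\Bigl(\frac{G(x)}b-\frac r{b(1+t)}\Bigr)\;.
\]
Take $r=t^{1+\varepsilon'}$ with $\varepsilon'$ small in the first case, and $r=(\Lambda t)^{1/(1-a)}$ with $\Lambda$ large in the second.
\end{proof}

\section{Existence and non-existence of a steady state}\label{s:exist}

\subsection{Existence for $1\le k<2$}

\begin{proposition}\label{p:explicit}
Let $1\le k<2$ and set
\[
B=p_1U'(q_0)-p_0U'(q_1)+\tfrac\alpha2(3p_0q_0-p_1q_1)\;,\qquad G=\Lambda H+H^{\kappa-1}B\;.
\]
For large $\Lambda$, $G$ is a gauge with $G\asymp H$ and $\CL G\le C-cG^\kappa$.
\end{proposition}

\begin{proof}
The products $U'(q_0)U'(q_1)$ cancel in $\CL B$, leaving
\[
\CL B=-\tfrac\alpha2\bigl(|p|^2+q\cdot\nabla_qH\bigr)
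+p_0\Bigl[2\alpha p_0-\tfrac32\alpha\gamma q_0+\gamma U'(q_1)+p_1\bigl(U''(q_0)-U''(q_1)\bigr)\Bigr]\;.
\]
We have $|p|^2+q\cdot\nabla_qH\ge cH-C$ and $|U^{(j)}(q_i)|\lesssim H^{1-j/2k}$. The square bracket is thus $O(H^{3/2-1/k})=O(H^{1-\kappa/2})$, and
\[
H^{\kappa-1}\CL B\le C-cH^\kappa+C|p_0|H^{\kappa/2}\le C(1+p_0^2)-cH^\kappa\;.
\]
If $b$ is linear in $p$ with $|\nabla_pb|\lesssim H^m$, the product rule and \eqref{e:LH} give
\begin{equation}\label{e:weight}
\CL(H^{\kappa-1}b)=H^{\kappa-1}\CL b+O\bigl((1+p_0^2)H^{\kappa+m-3/2}\bigr)\;.
\end{equation}
For $b=B$ we can take $m=1-\frac1{2k}$, so that $\kappa+m\le\frac32$. Hence $|H^{\kappa-1}B|\lesssim H$, $\Gamma(H^{\kappa-1}B)\lesssim H$ and
\[
\CL G\le\Lambda\gamma(T+T_\infty-p_0^2)+C(1+p_0^2)-cH^\kappa\;,
\]
with constants independent of $\Lambda$. The claim follows for large $\Lambda$.
\end{proof}

By Corollary~\ref{c:upper}, $\mu_\star$ exists and integrates $\exp(\beta_-H^\kappa)$ for all $1\le k<2$.

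\subsection{Decoupling the oscillators}

Let $k>1$. All errors will be measured against
\[
D=1+p_0^2+|q_0|^{2k}+H^\kappa\lesssim H\;.
\]
Let $\sigma$ solve $\sigma''=-\sigma|\sigma|^{2k-2}$ with $\sigma(0)=1$ and $\sigma'(0)=0$. It is even and $C^3$. It is also \emph{antiperiodic}: $\sigma(\theta+\tau)=-\sigma(\theta)$, where $2\tau$ is its period. Every continuous antiperiodic function $v$ has a unique antiperiodic primitive, namely $-\frac12\int_\theta^{\theta+\tau}v$. Let $\sigma_1,\sigma_2,\sigma_3$ be the successive such primitives of $\sigma$.

We use the coordinates
\[
q_1=A\sigma(\theta)\;,\qquad p_1=A^k\sigma'(\theta)\;.
\]
Since $|\sigma|^{2k}+k\sigma'^2=1$, their Jacobian is $-A^k$, so they are $C^2$ coordinates on the punctured plane. They satisfy
\begin{equation}\label{e:A}
A^{2k}=|q_1|^{2k}+kp_1^2=2kH+O(D)+o(H)
\end{equation}
and $\partial_{p_1}=A^{-k}(\sigma'A\partial_A-\sigma\partial_\theta)$. On functions of $(p_1,q_1)$,
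\begin{equation}\label{e:L0}
\CL=\CL_0+\bigl(\alpha q_0-\rho(q_1)\bigr)\partial_{p_1}+\gamma T_\infty\partial_{p_1}^2\;,\qquad\CL_0=A^{k-1}\partial_\theta\;,
\end{equation}
where $\rho(q)=U'(q)-q|q|^{2k-2}$ is odd. Note that $3-2k<\kappa$ and that, for $A\ge1$,
\[
A^{2-k}\lesssim D^{1/2}\;,\qquad A^\kappa\lesssim D^{1/2k}\;,\qquad|\rho(q_1)|\lesssim A+A^{2k-2}\;.
\]

Fix a smooth $\chi\colon\R_+\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Suppose that $u=\chi(A/R)A^mv(\log A,\theta)$, where $v$ is bounded together with its first two derivatives. Then \eqref{e:L0} gives, uniformly in $R\ge1$,
\begin{equation}\label{e:symbol}
|u|\lesssim A^m\;,\qquad|\partial_{p_1}u|\lesssim A^{m-k}\;,\qquad|(\CL-\CL_0)u|\lesssim A^{m+k-2}D^{1/2k}\;,
\end{equation}
and all three quantities vanish for $A\le R$. This applies to
\[
\Phi_j=\chi(A/R)\,A^{1-j(k-1)}\sigma_j(\theta)\;,\qquad j=1,2,3\;,
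\]
which satisfy $\CL_0\Phi_1=\chi(A/R)q_1$ and $\CL_0\Phi_{j+1}=\Phi_j$.

\begin{lemma}\label{l:decouple}
Let $k>\frac43$. For every $\varepsilon>0$ there are $R\ge1$ and test functions $\tilde p,\tilde q$ such that, at infinity,
\begin{align}
|\tilde p-p_0+\alpha\Phi_1|+|\CL\tilde p+U'(\tilde q)+\gamma p_0|&\le\varepsilon D^{1/2}\;,\label{e:decp}\\
|\tilde q-q_0|+|\CL\tilde q-\tilde p|&\le\varepsilon D^{1/2k}\;,\label{e:decq}\\
|\nabla_p(\tilde p-p_0)|+|\nabla_p\tilde q|&\le\varepsilon\;.\label{e:decgrad}
\end{align}
\end{lemma}

\begin{proof}
We take $R$ large and set
\[
\tilde p=p_0-\alpha(\Phi_1+\Theta)\;,\qquad
\tilde q=\begin{cases}q_0-\alpha\Phi_2&\text{if }k\le2\;,\\ q_0&\text{if }k>2\;.\end{cases}
\]
Here $\Theta=0$ if $k<2$. For $k\ge2$, $\Theta$ is chosen below and obeys \eqref{e:symbol} with $m=1-k$.

The difference $\CL\tilde q-\tilde p$ equals $\alpha\Theta-\alpha(\CL-\CL_0)\Phi_2$ if $k\le2$, and $\alpha(\Phi_1+\Theta)$ if $k>2$. So \eqref{e:symbol} yields \eqref{e:decq}, \eqref{e:decgrad} and the bound on the first term of \eqref{e:decp}, each with a negative power of $R$ to spare. It remains to bound
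\begin{equation}\label{e:force}
\CL\tilde p+U'(\tilde q)+\gamma p_0=\bigl[U'(\tilde q)-U'(q_0)\bigr]+\alpha\bigl[q_1-\CL\Phi_1-\CL\Theta\bigr]\;.
\end{equation}

The first bracket vanishes if $k>2$ or $A\le R$. Otherwise it is at most a multiple of
\[
D^{1-1/k}A^{3-2k}=D^{1/2}D^{-\kappa/2}A^{3-2k}\lesssim D^{1/2}A^{-(k-1)(3k-4)/k}\;,
\]
which suffices. This is the only use of $k>\frac43$.

The second bracket is $O(R+D^{1/2k})$ by \eqref{e:symbol}. This is $o(D^{1/2})$ wherever $D\to\infty$, which settles the case $k<2$ as well as the region $A\le2R$. For $k\ge2$ and $A>2R$, \eqref{e:L0} gives $q_1-\CL\Phi_1=e+O(A^{2-2k}D^{1/2k})$, where
\[
e=A^{2-2k}\rho(A\sigma)\bigl((2-k)\sigma'\sigma_1-\sigma^2\bigr)\;.
\]
This function is antiperiodic in $\theta$. Since $|\rho'(q)|\lesssim(1+|q|)^{2k-3}$, it is bounded and Lipschitz in $(\log A,\theta)$ on $\{A\ge1\}$. Mollifying in these variables gives an antiperiodic function $\bar e$, independent of $R$, which has bounded derivatives and satisfies $\alpha|e-\bar e|\le\varepsilon/2$ on $\{A\ge2\}$.

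Let $\Theta$ be $\chi(A/R)A^{1-k}$ times the antiperiodic $\theta$-primitive of $\bar e$. By \eqref{e:symbol}, we have $\CL\Theta=\bar e+O(A^{-1}D^{1/2k})$ for $A>2R$. Thus \eqref{e:decp} holds for large $R$.
\end{proof}

We can now justify the drift found in Section~\ref{s:heur}. With $\langle\cdot\rangle$ denoting the mean over a period, put
\[
d(H)=\gamma T_\infty-\gamma\alpha^2C_kH^\kappa\;,\qquad C_k=(2k)^\kappa\langle\sigma_1^2\rangle\;,
\]
so that $C_2=\hat C$. A \emph{correction} is a test function $f$ with $|f|\lesssim D$ and $|\nabla_pf|\lesssim D^{1-1/2k}$. If $f$ is a correction, then $H+f\le CH$. Moreover $H+f$ is unbounded from above, as one sees by taking $p_0=q_0=0$.

\begin{proposition}\label{p:Z}
Let $k>1$ be such that the conclusion of Lemma~\ref{l:decouple} holds. For every $\eta\in(0,1)$ there are functions $Z_\pm$, differing from $H$ by corrections, such that at infinity $Z_+\asymp H$ and
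\begin{equation}\label{e:Z}
\pm\bigl(\CL Z_\pm-d(H)\bigr)\le\eta\bigl(C(1+H^\kappa)-cD\bigr)\;.
\end{equation}
The constants in \eqref{e:Z} do not depend on $\eta$.
\end{proposition}

\begin{proof}
All bounds in this proof hold at infinity, with constants independent of the small parameter $\varepsilon$. Write $f\approx g$ for $f=g+O(\varepsilon D)$, and let $\tilde H=\frac12\tilde p^2+U(\tilde q)$. Since $|\tilde p|\lesssim D^{1/2}$ and $|\tilde q|\lesssim D^{1/2k}$, the chain rule and \eqref{e:decp}--\eqref{e:decgrad} give
\begin{equation}\label{e:three}
\begin{gathered}
\CL\tilde H\approx\gamma T-\gamma\tilde pp_0\;,\qquad
\CL\bigl(\tilde p(q_0-\tilde q)\bigr)\approx\tilde p(p_0-\tilde p)\;,\\
\CL(\tilde p\tilde q)\approx\tilde p^2-\tilde qU'(\tilde q)-\gamma p_0\tilde q\;.
\end{gathered}
\end{equation}
The three functions differentiated here are corrections. So is $\Xi=\chi(A)A^{5-3k}\xi(\theta)$, where $\xi$ is a periodic primitive of $\sigma_1^2-\langle\sigma_1^2\rangle$.

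Since $A+D\to\infty$ with $|x|$, \eqref{e:symbol} shows that $(\CL-\CL_0)\Xi=o(D)$. Also $\chi(A)A^{4-2k}=(2kH)^\kappa+o(D)$. This is immediate for $k\ge2$, and for $k<2$ it follows from \eqref{e:A} and the H\"older continuity of $s\mapsto s^\kappa$. Hence $\CL\Xi\approx\Phi_1^2-C_kH^\kappa$. By \eqref{e:LH} and \eqref{e:three}, the function
\[
Z=H-\tilde H+\gamma\tilde p(q_0-\tilde q)+\gamma\alpha^2\Xi
\]
therefore satisfies
\[
\CL Z\approx\gamma T_\infty-\gamma(p_0-\tilde p)^2+\gamma\alpha^2\CL\Xi\approx d(H)\;,\qquad
Z=\tfrac12p_1^2+U(q_1)+O(\varepsilon H)\;.
\]
Using $\Phi_1^2\lesssim1+H^\kappa$ and Young's inequality, \eqref{e:three} also gives
\[
\CL\tilde H\le C(1+H^\kappa)-\tfrac\gamma2p_0^2+C\varepsilon D\;,\qquad
\CL(\tilde p\tilde q)\le C(1+H^\kappa+p_0^2)-cD\;.
\]
For a small fixed $\delta$ and all small enough $\varepsilon$, the correction $N=\tilde H+\delta\tilde p\tilde q$ thus satisfies
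\[
\CL N\le C(1+H^\kappa)-cD\;,\qquad N\ge cD-C(1+H^\kappa)\;.
\]
Take $Z_\pm=Z\pm\eta N$, with $\varepsilon$ a small multiple of $\eta$.
\end{proof}

\subsection{Non-existence for $k\ge2$}

Suppose that $k>2$, or that $k=2$ and $T_\infty>\alpha^2\hat C$. Then $H^\kappa\le1$ and $d(H)$ has a positive limit. For small $\eta$, \eqref{e:Z} gives $\CL Z_->0$ at infinity. Lemma~\ref{l:tail} with $W=Z_-$ and $G=H$ shows that there is no invariant probability measure.

\section{Tails of the invariant measure}\label{s:tails}

For every $k>0$, the function $W=e^{H/T}$ satisfies
\[
\CL W=\tfrac\gamma T\bigl(T+T_\infty+\tfrac{T_\infty}Tp_1^2\bigr)W>0\;.
\]
Lemma~\ref{l:tail} gives $\mu_\star(H>r)\ge e^{-2r/T}$ for large $r$, whenever $\mu_\star$ exists. This is the non-integrability claimed for $0<k\le1$.

We now treat $k=2$, and prove that, for $1<k<2$ and large $r$,
\begin{equation}\label{e:tail}
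\mu_\star(H>r)\ge\exp(-Cr^\kappa)\;.
\end{equation}
This will complete the proof of (i) for $k\ge1$.

\subsection{The case $4/3<k\le2$}\label{s:high}

By \eqref{e:A}, $\CL(p_1q_1)=(k+1)p_1^2-2kH+O(D)+o(H)$. By \eqref{e:weight}, the correction $v=\frac{\gamma T_\infty}{k+1}H^{\kappa-1}p_1q_1$ then satisfies
\[
\CL v=\gamma T_\infty H^{\kappa-1}p_1^2-\tfrac{2k}{k+1}\gamma T_\infty H^\kappa+o(D)\;.
\]
On the other hand, $H^{\kappa-1}D^{2-1/k}\lesssim H^{1/k-1}D=o(D)$ and $H^{\kappa-1}p_1^2\lesssim D$. Expanding the square, we obtain for every correction $f$
\begin{equation}\label{e:Gamma}
H^{\kappa-1}\Gamma(H+f)=\gamma T_\infty H^{\kappa-1}p_1^2+o(D)\;.
\end{equation}
Given $\lambda>0$, set $E_\pm=Z_\pm-\lambda v$ and $d_\lambda(H)=d(H)+\lambda\frac{2k}{k+1}\gamma T_\infty H^\kappa$. The terms in $p_1^2$ cancel, and \eqref{e:Z} gives, at infinity,
\begin{equation}\label{e:master}
\pm\bigl(\CL E_\pm+\lambda H^{\kappa-1}\Gamma(E_\pm)-d_\lambda(H)\bigr)\le\eta\,(CH^\kappa-cD)\;,
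\end{equation}
with $c,C$ independent of $\eta$ and $\lambda$.

\medskip\noindent\textbf{The case $k=2$.}
Take $\lambda=\zeta>0$, so that $d_\lambda=\frac43\gamma T_\infty(\zeta-\zeta_\star)$. Where $E_\pm>0$,
\[
\CL E_\pm^{1+\zeta}=(1+\zeta)E_\pm^\zeta\bigl(\CL E_\pm+\zeta\,\Gamma(E_\pm)/E_\pm\bigr)\;.
\]
Since $E_\pm=H+O(D)$ and $E_+\asymp H$ at infinity, we have $\pm(H/E_\pm-1)\lesssim D/H$ there. By \eqref{e:Gamma}, $\Gamma(E_\pm)/H=O(1)+o(D)$. Replacing $\Gamma(E_\pm)/H$ by $\Gamma(E_\pm)/E_\pm$ in \eqref{e:master} therefore costs only $o(D)$, which the term $-c\eta D$ absorbs.

If $0<\zeta<\zeta_\star$ and $\eta$ is small, we conclude that
\begin{equation}\label{e:poly}
\CL E_+^{1+\zeta}\le-cE_+^\zeta
\end{equation}
at infinity. We modify $E_+$ on a compact set so that $E_+\ge2$. By Theorem~\ref{t:drift}, $\mu_\star$ exists and integrates $H^\zeta$.

If $\zeta>\zeta_\star$ and $\eta$ is small, then $\CL E_-^{1+\zeta}>0$ wherever $E_-$ is large enough. Lemma~\ref{l:tail} with $W=(E_-\vee1)^{1+\zeta}$ gives
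\begin{equation}\label{e:polytail}
\mu_\star(H>r)\ge cr^{-\zeta}
\end{equation}
for large $r$, so that $H^\zeta$ is not integrable.

\medskip\noindent\textbf{The case $k<2$.}
For large $\lambda$, \eqref{e:master} gives $\CL E_-+\lambda H^{\kappa-1}\Gamma(E_-)>0$ at infinity. Let $F(s)=\exp(bs^\kappa)$. Since $E_-\le CH$, for large $b$ we have
\[
(F''/F')(E_-)\ge(b\kappa-1)E_-^{\kappa-1}\ge\lambda H^{\kappa-1}\qquad\text{on }\{E_-\ge1\}\;.
\]
Lemma~\ref{l:tail} thus applies to $W=F(E_-\vee1)$ and gives \eqref{e:tail}.

\subsection{The case $5/4<k\le4/3$}\label{s:mid}

We extend Lemma~\ref{l:decouple} to this range; the argument just given then applies unchanged. Only the first bracket in \eqref{e:force} needs attention, and one more term in $\tilde p$ cancels its leading part.

Put $\ell=A^{3-2k}$ and $\nu=(k-1)(4k-5)>0$. For $A\ge1$ we have $1\le\ell\le A$ and
\[
\ell^{2k-3}A^{4-3k}=A^{-\nu}\;,\qquad\ell^{2k-1}=A^{2-k-\nu}\;.
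\]
For an auxiliary real variable $z$, let
\[
S=(2k-1)(z^2+\ell^2)^{k-1}\bigl(1-\chi(|z|/A)\bigr)\;,\qquad J=S\,\Phi_3\;.
\]
Then $J$ is supported in $\{A\ge R,\ |z|\le2A\}$ and
\[
|\partial_z^i\partial_{p_1}^jJ|\lesssim A^{-\nu-kj}(|z|+\ell)^{1-i}\qquad(i+j\le2)\;.
\]
From now on we evaluate $S$ and $J$ at $z=\tilde q=q_0-\alpha\Phi_2$, and we set $\tilde p=p_0-\alpha\Phi_1+\alpha J$.

On the support of $J$ we have $|\alpha q_0-\rho(q_1)|\lesssim A$. Moreover $|\CL\tilde q|\lesssim D^{1/2}$ and $|\nabla_p\tilde q|\lesssim1$. The chain rule and \eqref{e:L0} give
\[
|J|\lesssim R^{-\nu}D^{1/2k}\;,\qquad|\nabla_pJ|\lesssim R^{-\nu}\;,\qquad|\CL J-S\Phi_2|\lesssim R^{-\nu}D^{1/2}\;.
\]
So the other bounds in the lemma persist. Up to $O(R^{-\nu}D^{1/2})$, the first bracket in \eqref{e:force} becomes
\[
U'(\tilde q)-U'(q_0)+\alpha S\Phi_2=\alpha\Phi_2\bigl(S-U''(\tilde q+s)\bigr)\qquad\text{for some }|s|\lesssim\ell\;.
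\]
Here $U''(q)=(2k-1)|q|^{2k-2}+O(1)$, and $|q|^{2k-2}$ is H\"older continuous with exponent $2k-2$. If $|\tilde q|\le A$, the expression is thus $O(|\Phi_2|\ell^{2k-2})=O(R^{-\nu}D^{1/2})$. If $|\tilde q|>A$, it is $O(\ell|\tilde q|^{2k-2})=O(|\tilde q|)=o(D^{1/2})$. This proves \eqref{e:decp}.

\subsection{The case $1<k\le5/4$}\label{s:low}

Here we prove \eqref{e:tail} by steering the system along a family of approximate breathers. These are found by continuation from the uncoupled limit, as in \cite{MA}.

\medskip\noindent\textbf{Periodic orbits.}
In this subsection $A$ is a parameter and $\omega=A^{k-1}$. Let $f_\omega(u)=A^{1-2k}U'(Au)$. Since $\rho'$ is bounded, $f_\omega$ converges in $C^1_{\mathrm{loc}}$ to $f_\infty(u)=u|u|^{2k-2}$ as $\omega\to\infty$, and $\omega\partial_\omega f_\omega$ stays locally bounded. We look for antiperiodic $C^2$ functions $u_0,u_1$ of $\theta$, with $u_1$ even, such that
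\begin{equation}\label{e:breather}
u_0''+\gamma\omega^{-1}u_0'+f_\omega(u_0)=\alpha\omega^{-2}u_1\;,\qquad
u_1''+f_\omega(u_1)=\alpha\omega^{-2}u_0^{\mathrm{ev}}\;,
\end{equation}
where $u_0^{\mathrm{ev}}$ is the even part of $u_0$.

At $\omega=\infty$ there is the solution $(0,\sigma)$, with linearisation $(v_0,v_1)\mapsto(v_0'',\,v_1''+f_\infty'(\sigma)v_1)$. As a map into continuous functions with the same symmetries, this is a compact perturbation of the isomorphism $\partial_\theta^2$. It is injective, because the even solutions of $v''+f_\infty'(\sigma)v=0$ are the multiples of the unbounded function $\sigma+(k-1)\theta\sigma'$. So it is invertible.

For $\omega\ge\omega_0\ge1$, the implicit function theorem gives solutions $u^\omega\to(0,\sigma)$ that are $C^1$ in $\omega$. Differentiating \eqref{e:breather} shows that $\|\omega\partial_\omega u^\omega\|_{C^2}\lesssim1$.

Since $f_\omega(0)=f_\infty'(0)=0$ and $u_0\to0$, the Lipschitz constant of $f_\omega$ on the range of $u_0$ tends to zero, and the first equation gives $\|u_0\|_{C^2}\lesssim\omega^{-2}$. Subtracting from that equation its reflection under $\theta\mapsto-\theta$ gives in the same way $\|u_0-u_0^{\mathrm{ev}}\|_\infty\lesssim\omega^{-1}\|u_0'\|_\infty\lesssim\omega^{-3}$.

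\medskip\noindent\textbf{A path to high energy.}
Let $\omega(s)=(\omega_0^4+s)^{1/4}$ and $\dot\theta=\omega$, and define $\bar x=(\bar q,\bar p)$ by
\[
\bar q=A\,u^\omega(\theta)\;,\qquad\bar p=A\omega\,\partial_\theta u^\omega(\theta)\;.
\]
Denote by $F$ the drift of $p$ in \eqref{e:model}. Since $\dot\omega/\omega=\frac14\omega^{-4}$, we get from \eqref{e:breather}
\[
\dot{\bar q}=\bar p+O(A\omega^{-4})\;,\qquad\dot{\bar p}=F(\bar x)+O(A\omega^{-3})\;.
\]
Fix a large time $t$, and let $A$ and $\omega$ from now on denote the values at that time, so that $t\asymp\omega^4$. The two bounds still hold on $[0,t]$, because $A\omega^{-4}=A^{5-4k}\ge1$ is non-decreasing in $A$.

\medskip\noindent\textbf{The cost of following it.}
Start from $|x|\le1$, and let $\mathbf Q$ be the law on $[0,t]$ of \eqref{e:model} with $F$ replaced by
\[
\tilde F=\dot{\bar p}-\omega^2(q-\bar q)-\omega(p-\bar p)\;.
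\]
Under $\mathbf Q$, the vector $z=(\omega(q-\bar q),\,p-\bar p)$ solves a linear equation with the stable matrix $\omega\bigl(\begin{smallmatrix}0&I\\-I&-I\end{smallmatrix}\bigr)$, a deterministic forcing $O(A\omega^{-3})$, and noise of fixed strength. Hence
\[
\|z_s\|_{L^4(\mathbf Q)}\lesssim A\omega^{-4}+\omega e^{-c\omega s}\;,\qquad\|q_s-\bar q_s\|_{L^4(\mathbf Q)}\lesssim A\;.
\]
As $u_1^\omega$ is $C^1$-close to $\sigma$, the event $\mathcal E=\{H(x_t)>cA^{2k}\}$ has $\mathbf Q(\mathcal E)\ge\frac12$ for large $t$.

Between $q$ and $\bar q$ we have $|U''|\lesssim\omega^2(1+|q-\bar q|/A)$, so that
\[
|\tilde F-F|\lesssim A\omega^{-3}+\omega|z|\bigl(1+|q-\bar q|/A\bigr)\;.
\]
By Girsanov's theorem, the entropy of $\mathbf Q$ relative to the law $\mathbf P$ of \eqref{e:model} satisfies
\[
\mathrm{Ent}(\mathbf Q|\mathbf P)\lesssim\int_0^t\|\tilde F-F\|_{L^2(\mathbf Q)}^2\,ds\lesssim tA^2\omega^{-6}+\omega^3\lesssim A^2\omega^{-2}=A^{2k\kappa}\;.
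\]
The entropy inequality $\mathbf Q(\mathcal E)\log(1/\mathbf P(\mathcal E))\le\mathrm{Ent}(\mathbf Q|\mathbf P)+\log2$ now gives $\mathbf P(\mathcal E)\ge\exp(-CA^{2k\kappa})$, uniformly in $|x|\le1$. Since $\mu_\star$ is invariant and charges the unit ball, \eqref{e:tail} follows.

\section{Speed of convergence}\label{s:speed}

For $1\le k<2$, statement (ii) is Corollary~\ref{c:upper} with $a=\kappa$ and the gauge $G\asymp H$ of Proposition~\ref{p:explicit}. For $k=2$, Theorem~\ref{t:drift} and \eqref{e:poly} give the bound $CH^{1+\zeta}(x)(1+t)^{-\zeta}$ for every $0<\zeta<\zeta_\star$, which implies (ii).

For the lower bounds, we insert \eqref{e:polytail} and \eqref{e:tail} into Lemma~\ref{l:slow} with $G=H$. This gives (iii) for $\frac43\le k\le2$, and the bound of Remark~\ref{r:gap} for $1<k<\frac43$.

\section{Weak pinning}\label{s:weak}

Let $k<1$. We use the linear coordinates
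\[
X=p_0+p_1+\gamma q_0\;,\qquad y=(q_0-q_1,\,p_0,\,p_1)\;.
\]
These variables, and exponential test functions of the kind below, are used in \cite[Sec.~7.2]{H} for $k\le\frac12$. A quadratic gauge lets us treat all $k<1$ together.

Put $g=|V_1'(q_0)|+|V_1'(q_1)|$. We have $\CL X=-V_1'(q_0)-V_1'(q_1)$ and $X=\gamma q_i+O(|y|)$ for both $i$, so that
\begin{equation}\label{e:X}
\CL X^2=2\gamma(T+T_\infty)-2\gamma\sum_iq_iV_1'(q_i)+O(g|y|)\;.
\end{equation}
The drift of $y$ is $My+O(g)$, for a matrix $M$ with characteristic polynomial $\lambda^3+\gamma\lambda^2+2\alpha\lambda+\alpha\gamma$. It is stable by the Routh--Hurwitz criterion, so $M^*\Sigma+\Sigma M=-I$ has a positive definite solution. The function $Y=1+y\cdot\Sigma y$ satisfies
\begin{equation}\label{e:Y}
\CL Y\le C(1+g^2)-cY\;,\qquad\Gamma(Y)\lesssim Y\;.
\end{equation}
We set $G=X^2+Y\asymp1+|x|^2$ and note that $\Gamma(G)\lesssim G$.

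\subsection{The case $k\le0$}

Both $V_1'(q)$ and $qV_1'(q)$ are bounded and vanish at infinity. By \eqref{e:X} and \eqref{e:Y}, $G$ is a gauge. For small $\eta$, the function $W=X^2-\eta Y\le G$ satisfies
\[
\CL W\ge\gamma(T+T_\infty)+c\eta Y-2\gamma\sum_iq_iV_1'(q_i)-Cg|y|\;.
\]
This is positive for large $|y|$. It is also positive when $y$ is bounded and $|X|$ is large, since both $|q_i|$ are then large. By Lemma~\ref{l:tail}, there is no invariant probability measure.

\subsection{The case $0<k<1$}

Now $g^2=o(G^k)$ and $qV_1'(q)\ge c|q|^{2k}-C$, so \eqref{e:X} and \eqref{e:Y} give
\[
\CL G\le C-cG^k\;.
\]
Since $G^k\lesssim H$, Corollary~\ref{c:upper} with $a=k$ gives the existence of $\mu_\star$ and statement (ii).

For a small fixed $\eta$, \eqref{e:Y} gives $\CL e^{\eta Y}+e^{\eta Y}\le(C(1+g^2)-cY)e^{\eta Y}$. The right-hand side is negative unless $Y\lesssim1+g^2$. Hence
\begin{equation}\label{e:expY}
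\CL e^{\eta Y}\le Ce^{Cg^2}-e^{\eta Y}\;.
\end{equation}
Together with \eqref{e:expG}, this shows that $W=e^{\eta Y}+\exp(\delta G^k)$ satisfies $\CL W\le-W^{1/2}$ at infinity. By Theorem~\ref{t:drift}, $W^{1/2}$ is integrable. Since $H\lesssim Y+G^k$, so is $\exp(\beta_-H)$ for small $\beta_-$. The other half of (i) was proved at the start of Section~\ref{s:tails}.

For the lower bound on the speed, take $W=F-e^{\eta Y}$ with $F=\exp(b(1+X^2)^k)$. In a narrow cone $|y|\le c|X|$ we have $|q_i|\asymp|X|\asymp|x|$. For large $b$, this gives
\[
\CL F\ge(cb^2-Cb)|X|^{4k-2}F>Ce^{Cg^2}
\]
at infinity in the cone. Outside the cone we have $|y|\asymp|x|$, so that
\[
|\CL F|+Ce^{Cg^2}\lesssim\exp(C|y|^{2k})=o(e^{\eta Y})\;.
\]
In both regions, \eqref{e:expY} shows that $\CL W>0$ at infinity.

The function $W$ is unbounded on $\{y=0\}$ and satisfies $W\le\exp(bG^k)$. Lemma~\ref{l:tail} therefore gives $\mu_\star(G>r)\ge\exp(-Cr^k)$ for large $r$. Lemma~\ref{l:slow} then yields (iii) for $0<k\le\frac12$, and the bound of Remark~\ref{r:gap} for $\frac12<k<1$. This completes the proof of Theorem~\ref{t:main}. \qed

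\begin{thebibliography}{DMT}

\bibitem[BM]{BM} M.~Bre\v sar and A.~Mijatovi\'c. Subexponential lower bounds for $f$-ergodic Markov processes. arXiv:2403.14826.

\bibitem[DFG]{DFG} R.~Douc, G.~Fort and A.~Guillin. Subgeometric rates of convergence of $f$-ergodic strong Markov processes. \emph{Stochastic Process. Appl.} 119 (2009), 897--923.

\bibitem[DLS]{DLS} A.~Dymov, L.~Lokutsievskiy and A.~Sarychev. Strict Lyapunov functions and energy decay in Hamiltonian chains with degenerate damping. arXiv:2406.19499.

\bibitem[DMT]{DMT} D.~Down, S.~P.~Meyn and R.~L.~Tweedie. Exponential and uniform ergodicity of Markov processes. \emph{Ann. Probab.} 23 (1995), 1671--1691.

\bibitem[EPR]{EPR} J.-P.~Eckmann, C.-A.~Pillet and L.~Rey-Bellet. Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures. \emph{Comm. Math. Phys.} 201 (1999), 657--697.

\bibitem[H]{H} M.~Hairer. How hot can a heat bath get? \emph{Comm. Math. Phys.} 292 (2009), 131--177. arXiv:0810.5431.

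\bibitem[HJ]{HJ} A.~Haraux and M.~A.~Jendoubi. A Liapunov function approach to the stabilization of second order coupled systems. arXiv:1604.06547.

\bibitem[HM]{HM} M.~Hairer and J.~C.~Mattingly. Slow energy dissipation in anharmonic oscillator chains. \emph{Comm. Pure Appl. Math.} 62 (2009), 999--1032.

\bibitem[MA]{MA} R.~S.~MacKay and S.~Aubry. Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators. \emph{Nonlinearity} 7 (1994), 1623--1643.

\bibitem[MT]{MT} S.~P.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem[RT]{RT} L.~Rey-Bellet and L.~E.~Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. \emph{Comm. Math. Phys.} 225 (2002), 305--329.

\bibitem[W]{W} W.~M.~Wonham. Liapunov criteria for weak stochastic stability. \emph{J. Differential Equations} 2 (1966), 195--207.

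\end{thebibliography}
\end{document}
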